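\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Can a low-energy beta-beam deliver a supernova spectrum ?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supernova neutrino spectra have so far been imitated with beta-beams through
numerical fits, with mismatches of 8 to 55\%. Here we solve the problem
analytically, including the electron mass, the Coulomb distortion and the finite
size of source and target. We prove that weighted runs with $^6$He or $^{18}$Ne at
variable boost reproduce a supernova spectrum exactly, as close to the kinematic
limits as one wishes, and determine the cross section at each energy without any
nuclear model. For a Maxwell-Boltzmann spectrum we also construct positive
weights, so that the beam itself is thermal and no subtraction is needed. The
non-thermal admixture is below 0.5\% for $^6$He and for the main branch of
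$^{18}$Ne.
\end{abstract}

\maketitle

The neutrinos from the next galactic supernova will be of interest to several
fields: to astrophysics, as a view of the collapsing core; to particle physics, as
a probe of flavor conversion in dense matter; to nuclear physics, through their
role in the synthesis of the elements. Many of them will be detected on nuclei
such as argon, oxygen and lead.

The corresponding cross sections are still poorly known, and a wrong model can
strongly bias the inferred spectrum~\cite{dune}. Two recent studies propose to
calibrate argon with solar neutrinos~\cite{hajjar}, or with solar neutrinos and
muon decay at rest~\cite{cheng}. These sources already exist. However, their
spectra are fixed and end below 53 MeV, and in~\cite{cheng} the passage to a
supernova spectrum relies on a template for the energy dependence of each
transition.

A tunable source was put forward by Volpe~\cite{volpe}, who proposed to run
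Zucchelli's beta-beams~\cite{zucchelli} at low energy. The fluxes at a nearby
target were computed in~\cite{serreau,mcl,amanik}. Jachowicz and
McLaughlin~\cite{jm} had the idea of combining runs at several Lorentz factors
$\gamma$ into a synthetic supernova spectrum. In the most complete study known to
us~\cite{jmv}, the best fits differ from nine reference spectra by 0.08 to 0.55 in
integrated absolute value. The effect of this residue on event rates was assessed
with calculated cross sections. Off-axis fluxes have been combined in a similar
spirit~\cite{offaxis,prism}, again approximately. Monochromatic beams are possible
in principle, but require electron-capture ions~\cite{ec}.

In this letter we show that, with the usual ions, the fit can be replaced by an
identity. We obtain two results. (A) Weights of both signs reproduce any
sufficiently smooth spectrum exactly, between the endpoints of the lowest and the
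highest boost. (B) For a Maxwell-Boltzmann spectrum there are explicit positive
weights, that is a sharing of the beam time, with a proven bound on the error and
on the loss of intensity. The tools, Mellin transforms and Volterra equations, are
classical~\cite{classical}. All our numbers are evaluations of the closed formulas
given below.

We take the rest-frame neutrino spectrum, normalized to one, to be a finite sum of
allowed branches:
\begin{equation}
S(\epsilon)=\sum_j b_j\,\epsilon^2W_j^2\,\phi(v_j),\qquad
\phi(v)=\frac{a}{1-e^{-a/v}} .
\label{S}
\end{equation}
Branch $j$ has $b_j>0$ and contributes for $0<\epsilon<Q_j$. The largest endpoint
is called $Q$. The charged lepton has mass $m$, energy $W_j=m+Q_j-\epsilon$ and
velocity $v_j$. The ratio $\phi(v)/v$ is the usual Fermi function for a light
daughter of charge $Z$, with $a=\pm2\pi Z\alpha_{\rm em}$ for $\beta^\mp$ decay.
Radiative, recoil and higher-order Coulomb corrections~\cite{hayen} are left out.

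A neutrino emitted at the laboratory angle $\theta$ has energy $E=D\epsilon$, where
$1/D=\gamma(1-\beta\cos\theta)$. We label a boost by its largest Doppler factor,
$\kappa=\gamma(1+\beta)$. The machine covers
$1<\kappa_0\le\kappa\le\kappa_1$, and we set $E_0=\kappa_0Q$,
$E_{\max}=\kappa_1Q$. The geometry enters through $A(\cos\theta)$, the path length
in the target averaged over decay point and azimuth. As in~\cite{serreau}, only
the straight section facing the target is counted. We assume that $A$ is
Lipschitz, that $A(1)>0$, and that $A=0$ for negative arguments.

The fraction of neutrinos emitted in $d\cos\theta$ is
$\frac12D^2d\cos\theta=dD/(2\gamma\beta)$. If $N(d\kappa)$ ions decay with a boost
in $d\kappa$, the fluence integrated over the target volume is therefore
\begin{align}
\Phi_N(E)&=\int\frac{dD}{D}\,p_N(D)\,S(E/D),\label{flux}\\
p_N(D)&=\int_{\kappa\ge D}G(D,\kappa)\,\mu(d\kappa),\label{pN}
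\end{align}
where
\[
G(D,\kappa)=A\Big(\frac{\gamma-1/D}{\gamma\beta}\Big),\qquad
\mu(d\kappa)=\frac{N(d\kappa)}{2\gamma\beta}.
\]
The expected number of events is the target density times
$\int\Phi_N\sigma\,dE$. Here $\sigma(E)$ can be any partial cross section, for
instance for a bin of electron energy or a given number of neutrons. Where $N$ is
negative, one runs with $|N|$ and subtracts the events. Only Doppler factors
$D\ge\kappa_0$ contribute at $E\ge E_0$.

Let us first invert the geometry. {\it For any continuously differentiable $p$,
there is a finite signed $N$ with $p_N=p$ on $[\kappa_0,\kappa_1]$. Suppose also
that $p\ge0$ and that, for some $\Lambda>0$,}
\begin{equation}
A'\ge\gamma_1\Lambda A,\qquad D^2p'\le\Lambda p\quad(0<D\le\kappa_1),
\label{cond}
\end{equation}
{\it where $\gamma_1$ is the highest Lorentz factor. Then $N\ge0$, and $p_N\le p$
for all $D$.}

To prove this, let $\mu$ consist of a point mass $\mu_1=p(\kappa_1)/A(1)$ at
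$\kappa_1$ and of a density $\mu(\kappa)$. Then $p_N(\kappa_1)=p(\kappa_1)$. With
${\cal D}=\partial_D-\Lambda/D^2$, the equation $p_N=p$ is thus equivalent to
${\cal D}p_N={\cal D}p$. Since $G(D,D)=A(1)$, the latter reads
\begin{align}
A(1)\,\mu(D)={}&-{\cal D}p(D)+\mu_1\,{\cal D}G(D,\kappa_1)\nonumber\\
&+\int_D^{\kappa_1}d\kappa\;{\cal D}G(D,\kappa)\,\mu(\kappa).
\label{volterra}
\end{align}
This is a Volterra equation with the bounded kernel
${\cal D}G=[A'/(\gamma\beta)-\Lambda A]/D^2$. Its iteration converges for any
$\Lambda$, the $k$-th term being $O(C^k/k!)$. Under (\ref{cond}) the kernel and
the source are non-negative, and so is every term. For $D<\kappa_0$ one has
${\cal D}p_N=\int{\cal D}G\,\mu(d\kappa)\ge0\ge{\cal D}p$. Hence
$e^{\Lambda/D}(p_N-p)$ is non-decreasing there. It vanishes at $\kappa_0$, which
gives $p_N\le p$.

The condition on $A$ holds for a realistic target. Take a sphere of radius $R$
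centered on the beam axis, with decays at distances $d\le\ell\le\ell_1$ from its
center, where $d>R$ and $\ell_1\ge4d$. Then $A\propto\int H\,d\ell$ with
$H=(R^2-\ell^2\sin^2\theta)^{1/2}$, the upper limit being
$\min(\ell_1,R/\sin\theta)$. The derivative $A'$ is bounded and
\[
\frac{A'}{A}=\cos\theta\;\frac{\int\ell^2H^{-1}d\ell}{\int H\,d\ell}.
\]
If the upper limit is $\ell_1$, the ratio of integrals is at least $7d^2/R^2$,
because $H\le R$. Otherwise, with $c=\cos\psi=(d/R)\sin\theta$, it equals
\[
\frac{d^2}{R^2c^2}\,\frac{\psi+c\sin\psi}{\psi-c\sin\psi}
\ge\frac{d^2}{R^2}\,\frac{1+c^2}{c^2(1-c^2)}
\ge(3+2\sqrt2)\frac{d^2}{R^2},
\]
where we used $\psi\le\tan\psi$. Our reference setup has dimensions taken
from~\cite{serreau}: $R=1.5$ m, a gap of 10 m (so $d=11.5$ m) and a straight
section of 150 m. Since $\cos\theta>0.991$, one gets $A'\ge339A$. For
$\gamma_1=15$ we may take $\Lambda=22.6$.

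We now come to result (A). {\it Let $f$ have compact support in $(0,E_{\max}]$ and
satisfy $|(E\,d/dE)^kf|\le C^{k+1}(k!)^2$ for all $k$. Then, for the spectrum
(\ref{S}) with all its branches, there is a finite signed $N$ such that}
\begin{equation}
\Phi_N(E)=f(E)\qquad\text{\it for all }E\ge E_0 .
\label{A}
\end{equation}
With the notation $\hat f(z)=\int E^{z-1}f\,dE$, the weights are obtained by
inserting in (\ref{volterra}) the function
\begin{equation}
p(D)=\frac1{2\pi i}\int_{\re z=z_0}dz\,\frac{\hat f(z)}{\hat S(z)}\,D^{-z}.
\label{mellin}
\end{equation}

The point to establish is that one may divide by $\hat S$. We claim that, for some
positive $z_0$ and $C_1$,
\begin{equation}
|\hat S(z)|\ge Q^{\re z}\,e^{-C_1|z|^{1/3}}\qquad(\re z\ge z_0).
\label{lower}
\end{equation}
For $\beta^-$ decay $\phi(0)=a>0$, so $S$ has a jump at $Q$. It is also of bounded
variation. Integration by parts gives
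$zQ^{-z}\hat S=S(Q^-)-\int_{(0,Q)}(\epsilon/Q)^zdS$. The last term tends to zero
as $\re z\to\infty$, uniformly in ${\rm Im}\,z$, and (\ref{lower}) follows.

For $\beta^+$ decay $S$ vanishes to all orders at $Q$. With $\epsilon=Q_je^{-y}$
and $w=z+2$, branch $j$ contributes
$b_jQ_j^w\int_0^\infty e^{-wy}W_j^2\phi\,dy$ to $\hat S$. For $\re y>0$ one has
$\re W_j>m$, hence $|v_j^2-1|<1$ and $\re(1/v_j)>1/\sqrt2$. Thus $W_j^2\phi$ is
analytic and bounded in this half-plane. Near the origin
$|a|/v_j=c_jy^{-1/2}+O(y^{1/2})$, where $c_j=|a|(m/2Q_j)^{1/2}$. We can therefore
write $W_j^2\phi=g(y)\exp(-c_jy^{-1/2})$, with $g$ bounded and continuous and
$g(0)=m^2|a|$. Rotating the path to $y=uw^{-2/3}$, $u>0$, turns the integral into
\[
w^{-2/3}\int_0^\infty du\;g(uw^{-2/3})\;e^{-w^{1/3}(u+c_ju^{-1/2})}.
\]
As $|\arg w^{1/3}|<\pi/6$, Laplace's method applies uniformly for $\re w>0$. At
large $|w|$ the branch is asymptotic to a positive constant times
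\[
Q_j^w\,w^{-5/6}\exp\big[-3(c_j/2)^{2/3}w^{1/3}\big].
\]
A branch with $Q_j<Q$ has a larger $c_j$, so it is negligible compared with the
leading one. This proves (\ref{lower}).

On the other hand, $k$ integrations by parts, with $k$ the integer part of
$(|z|/C)^{1/2}/e$, give
$|\hat f|\le C_2E_{\max}^{\re z}\exp(-C_3|z|^{1/2})$ with $C_3>0$. This decay
beats (\ref{lower}). The integral (\ref{mellin}) thus converges absolutely and
defines a smooth real function. Moving the contour to the right shows that $p=0$
for $D>\kappa_1$. Exchanging the integrations gives
$\int p(D)S(E/D)\,dD/D=f(E)$. For $E\ge E_0$ this integral only involves
$\kappa_0\le D\le\kappa_1$, where $p_N=p$. This completes the proof of (\ref{A}).

Supernova spectra are commonly described by~\cite{keil}
\begin{equation}
n_\alpha(E)=\frac{E^\alpha e^{-E/T}}{\Gamma(\alpha+1)\,T^{\alpha+1}},\qquad
\langle E\rangle=(\alpha+1)T .
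\label{sn}
\end{equation}
Choose any $E_1$ between $E_0$ and $E_{\max}$. Multiply $n_\alpha$ by a cutoff
equal to one on $[E_0,E_1]$, built in the standard way from $e^{-1/x}$. The product
is an admissible $f$. The response to all supernova neutrinos between $E_0$ and
$E_1$ is then reproduced whatever the cross section, and the mismatch obeys
\begin{equation}
\Delta\equiv\int_{E_0}^\infty|\Phi_N-n_\alpha|\,dE\le\int_{E_1}^\infty n_\alpha\,dE .
\label{DA}
\end{equation}
This becomes optimal as $E_1\to E_{\max}$, since no run contains neutrinos above
$E_{\max}$. The same argument covers Fermi-Dirac spectra and sums of several
components. Arbitrarily narrow bumps are admissible too. Hence, if $E_0$ is below
threshold, the event rate as a function of the boost determines $\sigma(E)$ up to
$E_{\max}$. This includes the region where forbidden transitions become
important~\cite{volpe}.

Subtractions cost statistics, and (A) does not say how large they are. One would
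rather have $N\ge0$. This is not always possible. Since $\phi$ increases with $v$,
the ratio $S/\epsilon^2$ is non-increasing, and by (\ref{flux}) so is $\Phi_N/E^2$
for any $N\ge0$ and any geometry. A pinched spectrum, $\alpha>2$, violates this
below $(\alpha-2)T$. We shall see that the limiting case $\alpha=2$, the
Maxwell-Boltzmann spectrum, can be produced.

The key is a property of the allowed spectrum with a massive lepton and no Coulomb
factor. Call $m_*$ the mass and $Q_*$ the endpoint, and let $\delta=m_*/Q_*$,
$x=\epsilon/Q_*$, $t=1-x$. The spectrum is then $S_*\propto x^2h(x)$, with
$h=(t+\delta)\sqrt{t(t+2\delta)}$ on $(0,1)$. {\it If $0<\delta\le0.28$, there is
a probability density $r(y)$ on $(0,1)$ such that, for independent $x$ and $y$,
the product $X=xy$ has the density}
\begin{equation}
B(X)=\frac{\Gamma(13/2)}{2\,\Gamma(7/2)}\,X^2(1-X)^{5/2}.
\label{beta}
\end{equation}
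In other words, a suitable spread of Doppler factors removes the lepton mass from
the problem.

To show this we introduce $L(t)={}_2F_1(-\frac32,\frac52;1;-t/2\delta)$, in terms
of which
\begin{equation}
h=\frac{\delta^{3/2}}{\sqrt2}\int_0^t\frac{L(t')\,dt'}{\sqrt{t-t'}} .
\label{abel}
\end{equation}
Indeed, termwise integration gives
$2\sqrt t\;{}_2F_1(-\frac32,\frac52;\frac32;-t/2\delta)$ for the integral. By
Euler's transformation this is $2\sqrt t\,(1+t/2\delta)^{1/2}(1+t/\delta)$, and
analyticity extends the identity to all $t>0$. One has $L(0)=1$,
$L'(0)=15/(8\delta)$, $L''(0)=105/(128\delta^2)$ and
\[
L'''=-\frac{315}{1024\,\delta^3}\,F,\qquad
F={}_2F_1\big(\tfrac32,\tfrac{11}2;4;-t/2\delta\big).
\]
We take the Mellin transform of (\ref{abel}) in $x$ and integrate by parts three
times. With $s=\delta(z+\frac52)$ and $\re z>0$ the result is
\begin{align}
\hat h(z)&=\sqrt{\frac{\pi}{2\delta}}\;\frac{\Gamma(z)}{\Gamma(z+\frac72)}\,\Psi(z),
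\label{hhat}\\
\Psi(z)&=P(s)-\frac{315}{1024\,\delta}\int_0^1x^{z+5/2}F\,dx,\nonumber\\
P(s)&=s^2+\big(\tfrac{15}8-\delta\big)s+\tfrac{105}{128}.\nonumber
\end{align}
We need $1/\Psi$ to be the transform of a non-negative function on $(0,1)$.

By Euler's integral, $F$ is the average of $(1+ut/2\delta)^{-11/2}$ over $0<u<1$
with the weight $u^{1/2}(1-u)^{3/2}$, for which $\langle u\rangle=3/8$. Jensen's
inequality and $t\le-\ln x$ then give
\[
F\ge e^{-33t/(32\delta)}\ge x^{33/(32\delta)}\ge x^{7/(3\delta)-1}.
\]
Separating this last power from $F$, we obtain
\begin{align*}
\Psi(z)&=\frac{K(s)}{s+\frac73}-\Pi(z),\\
K(s)&=\big(s+\tfrac73\big)P(s)-\tfrac{315}{1024},
\end{align*}
where $\Pi$ is the transform of a non-negative function on $(0,1)$. The cubic $K$
is negative at $-\frac73$ and positive at $0$. In between,
\begin{align*}
K(-2)&=\tfrac13\big(\tfrac{137}{128}+2\delta\big)-\tfrac{315}{1024}>0,\\
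K(-1)&=\tfrac43\big(\delta-\tfrac7{128}\big)-\tfrac{315}{1024}<0 .
\end{align*}
So $K$ has three real roots $s_i$ in $(-\frac73,0)$, and
\[
U(z)\equiv\frac{s+\frac73}{K(s)}
=\Big(1+\frac{s_1+\frac73}{s-s_1}\Big)\frac1{(s-s_2)(s-s_3)} .
\]
Each $1/(s-s_i)$ is the transform of the positive function
$y^{5/2-s_i/\delta}/\delta$ on $(0,1)$. Products of transforms correspond to
multiplicative convolutions, which preserve positivity and support. For real $z>0$
we have $\hat h>0$, hence $\Psi>0$ and $U\Pi<1$. The series
\begin{equation}
\frac1\Psi=\sum_{k\ge0}U^{k+1}\Pi^k
\label{series}
\end{equation}
therefore converges. By monotone convergence it is the transform of a function
$\rho\ge0$ on $(0,1)$. According to (\ref{hhat}),
$\hat h\hat\rho\propto\Gamma(z)/\Gamma(z+\frac72)$, which is proportional to the
transform of $(1-X)^{5/2}$. Taking $r\propto y^2\rho$ proves (\ref{beta}).

The step from (\ref{beta}) to (\ref{sn}) is the classical product rule for beta and
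gamma distributions~\cite{betagamma}. Let
$q_2(\xi)=\xi^{11/2}e^{-\xi}/\Gamma(13/2)$. Direct integration gives, for
$\lambda>0$,
\[
\int_u^\infty\frac{d\xi}{\xi}\,B(u/\xi)\,
\lambda^{7/2}e^{(1-\lambda)\xi}q_2(\xi)=\frac{u^2}2e^{-\lambda u}.
\]
Setting $\lambda=1$ and $u=E/T$ yields the shape $n_2$. One and two derivatives in
$\lambda$ yield $n_3$ and $n_4$, with $q_2$ replaced by
\[
q_3=\tfrac13\big(\xi-\tfrac72\big)q_2,\qquad
q_4=\tfrac1{12}\big[(\xi-\tfrac72)^2-\tfrac72\big]q_2 .
\]
Writing $D=yT\xi/Q_*$, we arrive at the exact representation
\begin{align}
n_\alpha(E)&=\int_0^\infty\frac{dD}{D}\,p_\alpha(D)\,S_*(E/D),\label{rep}\\
p_\alpha(D)&=\int_0^1dy\;r(y)\,\frac{Q_*}{yT}\;q_\alpha\Big(\frac{Q_*D}{yT}\Big).
\label{palpha}
\end{align}
The function $p_2$ is a probability density. Because $y\le1$ and
$\xi(\frac{11}2-\xi)\le\frac{121}{16}$, it satisfies
$D^2p_2'\le\frac{121}{16}(T/Q_*)\,p_2$.

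It remains to restore the Coulomb factor. For a single branch, with $W_0=Q+m$, we
show that
\begin{equation}
S=(1-\eta)S_*+\eta\tilde S,
\label{split}
\end{equation}
where $\tilde S$ is a normalized non-negative spectrum, $Q_*=W_0-m_*$, and $\eta$
is small. For $\beta^-$ decay $\phi(v)\ge v\phi(1)$, and we take $m_*=m$. For
$\beta^+$ decay, with $u=|a|/v$,
\[
\frac{d(\phi^2)}{d(v^2)}=\frac{u}{e^u-1}\Big(\frac{u/2}{\sinh(u/2)}\Big)^2
\]
increases with $v$. So $\phi^2$ lies above its tangent at $v^2=1$, that is
$\phi^2\ge\phi(1)^2(1-m_*^2/W^2)$ with $m_*^2=m^2|a|/(1-e^{-|a|})$. In both cases
$W^2\phi\ge\phi(1)W(W^2-m_*^2)^{1/2}$ for $W\ge m_*$, which gives (\ref{split}).

The size of $\eta$ follows from $u\coth u\le1+u^2/3$, which implies
$\phi\le v+a/2+a^2/(12v)$. Integrating over the spectrum,
\begin{equation}
1-\eta\ge\frac{\phi(1)\,(m_*/m)^5\,I_0(W_0/m_*)}
{\big[I_0+\frac a2I_1+\frac{a^2}{12}(I_0+I_2)\big](W_0/m)} .
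\label{eta}
\end{equation}
With $k=\sqrt{w^2-1}$ and $l=\ln(w+k)$, the phase-space integrals are
\begin{align*}
I_0(w)&=k(2w^4-9w^2-8)/60+wl/4,\\
I_1(w)&=w^5/30-w^2/3+w/2-1/5,\\
I_2(w)&=w(wk-l)-2k^3/3 .
\end{align*}
Table~\ref{ions} gives the values. In particular $\eta/(1-\eta)<0.005$ for $^6$He
and for the main branch of $^{18}$Ne.

We can now state result (B). {\it Consider a single branch with $\delta\le0.28$,
and $\alpha=2$, $3$ or $4$. Let $N$ solve (\ref{volterra}) for
$p=p_\alpha/(1-\eta)$. Then}
\begin{equation}
\Delta\le\int_{\kappa_1Q_*/T}^\infty|q_\alpha|\,d\xi
+\frac{\eta}{1-\eta}\int_0^\infty|q_\alpha|\,d\xi .
\label{DB}
\end{equation}
{\it For $\alpha=2$, the weights $N$ are non-negative whenever
$A'\ge\gamma_1\Lambda A$ and $T\le\frac{16}{121}\Lambda Q_*$.} The first term in
(\ref{DB}) bounds the part $D>\kappa_1$ of (\ref{rep}), since $y\le1$. The second
bounds the contribution of $\tilde S$. Positivity follows from (\ref{cond}). In the
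reference setup it holds for $^6$He and $^{18}$Ne up to $T=10$ MeV, that is
$\langle E\rangle=30$ MeV. Every recorded event then has the same weight, as it
would during an actual burst.

For pinched spectra the subtraction stays moderate. Each term of $q_\alpha$, taken
with a positive sign, satisfies (\ref{cond}) if
$\Lambda\ge(\alpha+\frac72)^2T/(4Q_*)$. This is true in the reference setup for
$\langle E\rangle\le22$ MeV. The spectrum is then the difference of two physical
beams, with normalizations $13/6$ and $7/6$ for $\alpha=3$, and $115/24$ and $91/24$
for $\alpha=4$.

The thermal beam also keeps a useful intensity. Let
$Y(\kappa)=\frac12\int D^2A\,d\cos\theta$ be the total fluence per decay at fixed
boost. It is non-decreasing in $\kappa$, because $A'\ge0$ and a larger boost moves
every ray forward. The ratio $Y/\kappa^2$ is non-increasing, because
$\kappa/D=\cos^2\frac\theta2+\kappa^2\sin^2\frac\theta2$. For any reference boost
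$\kappa_r$ and any $D\le\kappa$ it follows that
$Y(\kappa_r)/Y(\kappa)\le1+\kappa_r^2/D^2$. We integrate this inequality against
$G\,\mu(d\kappa)\,dD$ and use $p_N\le p$. From (\ref{rep}),
$\langle D^{-2}\rangle\langle\epsilon^{-2}\rangle_*=\langle E^{-2}\rangle=1/(2T^2)$.
The total number of decays needed for a unit thermal fluence thus obeys
\begin{equation}
N_{\rm tot}\,Y(\kappa_r)\le\frac1{1-\eta}
\Big(1+\frac{\kappa_r^2}{2T^2\langle\epsilon^{-2}\rangle_*}\Big).
\label{yield}
\end{equation}
Here $\langle\epsilon^{-2}\rangle_*=k^3/(3m_*^2I_0)$ at $w=W_0/m_*$, which exceeds
$0.65$ MeV$^{-2}$ for $^6$He and $^{18}$Ne. For $\langle E\rangle=14$, 18 and 22
MeV, the thermal fluence per decay is at least 12\%, 19\% and 26\% of the fluence
in the same target at $\gamma=7$, one of the two working points of~\cite{serreau}.

Table~\ref{mismatch} compares (\ref{DA}) and (\ref{DB}) with the fits
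of~\cite{jmv}, for the same spectra and the same limit $\gamma\le15$. We used
$E_1=100$ MeV, $\kappa_1Q_*>100$ MeV, and
$\int_\xi^\infty u^be^{-u}du\le\xi^{b+1}e^{-\xi}/(\xi-b)$. We also used
$\int|q_3|<1.32$ and $\int|q_4|<1.59$, which follow from
$\int(\xi-\frac72)^2q_2\,d\xi=\frac{31}2$.

Two differences should be kept in mind in this comparison. First, the fits use at
most eleven fluxes with $\gamma\ge5$, whereas we use a continuum of boosts, going
down to $\gamma=2.3$ for $E_0=15$ MeV and to $\gamma=1.07$ for $E_0=5$ MeV. Part of
the gain comes from these low boosts, whose usefulness was noted
in~\cite{jm,jmv}. Second, the fits are judged over all energies, and $\Delta$ only
above $E_0$. For $\alpha=2$ this restriction is easily lifted. Since $p_N\le p$,
the bound (\ref{DB}) holds over all energies if one adds
$\int_0^{\kappa_0}p_2\,dD\le\kappa_0^3\langle D^{-3}\rangle$. The limit $E\to0$ of
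(\ref{rep}) gives $\langle D^{-3}\rangle=m_*^3I_0/(2wkT^3)$ at $w=W_0/m_*$. For
$\kappa_0\le1.05$ the total is below 0.021 for all three spectra, against 0.11 to
0.55 for the fits.

Several practical questions are left open. The side branches of $^{18}$Ne carry
about 8\% of the decays. They are treated exactly in (A), but add to the
non-thermal admixture in (B). A purer thermal $\nu_e$ beam could use $^{19}$Ne,
which has essentially one branch, at the price of a lower endpoint. A correction to
(\ref{S}) changes the beam of positive weights by no more than it changes $S$, in
integrated absolute value and for unit normalization. Note also that $\Delta$ is a
fraction of the flux: the missing tail weighs more in the event rate, since cross
sections grow with energy. Finally, the scheme needs a storage ring of variable
energy, so that among the sites listed in~\cite{volpe} it concerns CERN and GSI. We
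have not studied the operation of such a ring, the backgrounds, the number of
discrete boosts needed in practice, or the statistical cost of a very narrow $f$ in
(A).

In conclusion, a beta-beam of variable boost can reproduce supernova spectra
exactly within its energy range, and its event rates determine the cross section
there. With a suitable sharing of the beam time it delivers a Maxwell-Boltzmann
spectrum directly, up to a small and bounded remainder. The response of a nucleus
to a supernova could then be measured before the next one occurs.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Ion & $a$ & $Q$ (MeV) & $Q_*$ (MeV) & $\delta$ & $\eta\le$\\ \hline
$^6$He    & $+0.1376$ & 3.51 & 3.51 & 0.146 & 0.0044\\
$^{18}$Ne & $-0.4127$ & 3.42 & 3.37 & 0.168 & 0.0038\\
$^{19}$Ne & $-0.4127$ & 2.22 & 2.17 & 0.261 & 0.010\\
\end{tabular}
\end{ruledtabular}
\caption{Parameters of the ground-state branches, and the bound (\ref{eta}) on the
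non-thermal fraction.}
\label{ions}
\end{table}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\langle E\rangle$ (MeV) & $\alpha$ & Fit~\cite{jmv} & (A), $\Delta\le$ &
(B), $\Delta\le$\\ \hline
14 & 2 & 0.55  & $2\times10^{-7}$  & 0.006\\
14 & 3 & 0.53  & $2\times10^{-9}$  & 0.007\\
14 & 4 & 0.53  & $3\times10^{-11}$ & 0.008\\
18 & 2 & 0.26  & $1\times10^{-5}$  & 0.007\\
18 & 3 & 0.24  & $5\times10^{-7}$  & 0.007\\
18 & 4 & 0.20  & $3\times10^{-8}$  & 0.008\\
22 & 2 & 0.11  & $2\times10^{-4}$  & 0.018\\
22 & 3 & 0.092 & $2\times10^{-5}$  & 0.011\\
22 & 4 & 0.080 & $2\times10^{-6}$  & 0.009\\
\end{tabular}
\end{ruledtabular}
\caption{Mismatch with the spectra (\ref{sn}) for $\gamma\le15$. The third column is
the better of Tables I and II of~\cite{jmv}. The last two are the bounds (\ref{DA})
and (\ref{DB}), valid for $^6$He and $^{18}$Ne. Column (A) includes all branches and
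column (B) the main one. The different conditions of the comparison are described
in the text.}
\label{mismatch}
\end{table}

\end{document}
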